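\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HH}{H}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{\textbf{\large A Short Proof of the Lyubeznik--Y{\i}ld{\i}r{\i}m
Theorem\\ on Matlis Duals of Local Cohomology Modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a regular local ring of characteristic $p>0$. Lyubeznik and
Y{\i}ld{\i}r{\i}m showed that, when $R$ is complete, zero is an associated
prime of the Matlis dual of every nonzero torsion $F$-finite module. We obtain
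their theorem by summing one geometric series. The argument needs neither
completeness nor $F$-finiteness.
\end{abstract}

\noindent\textbf{\emph{Keywords}:} \emph{Matlis duality, $F$-modules, local
cohomology, associated primes.}\\
\emph{2020 Mathematics Subject Classification. 13D45, 13A35, 13H05.}

\section{Introduction}

Let $(R,\m)$ be a commutative Noetherian local ring. We write $E$ for the
injective hull of $R/\m$, $D(-)=\Hom_R(-,E)$ for Matlis duality, and
$\HH^i_I(-)$ for local cohomology with support in an ideal $I$.

Hellus \cite{Hel} investigated the associated primes of the modules
$D(\HH^i_I(R))$ in connection with set-theoretic complete intersections. His
work led Lyubeznik and Y{\i}ld{\i}r{\i}m \cite[Conjecture 1]{LY} to predict
that, for $R$ regular and $I\neq 0$,
\[
\HH^i_I(R)\neq 0\quad\Longrightarrow\quad 0\in\Ass_R D(\HH^i_I(R)).
\]
They settled the case of characteristic $p>0$ by means of the following result
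\cite[Theorem 1.1]{LY}: if $R$ is a complete regular local ring of
characteristic $p$ and $\M\neq 0$ is an $F$-finite module with
$0\notin\Ass_R\M$, then $0\in\Ass_R D(\M)$. (The condition $\M\neq0$ is tacit
there.) Their proof uses a root of $\M$, and the commutation of Frobenius with
Matlis duality, to express $D(\M)$ as an inverse limit. It then builds an
element one coordinate at a time, deciding at each stage whether a correction
term has to be added.

The same proof was applied by Zhang \cite[Theorem 4.1]{Zha} to $F^e$-finite
modules, and was adapted by Boix and Eghbali \cite{BE} to squarefree monomial
ideals. Mahmut\c{c}epo\u{g}lu \cite{Mah} recently proved the conjecture in
equal characteristic zero, by an argument for $\mathcal D$-modules that rests
on Chevalley's lemma and the Baire category theorem. In mixed characteristic
the conjecture is false, as Datta, Switala and Zhang \cite{DSZ} have shown.

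This note gives a short proof of the theorem of Lyubeznik and
Y{\i}ld{\i}r{\i}m, in the following stronger form.

\begin{theorem}\label{main}
Let $(R,\m)$ be a regular local ring of characteristic $p>0$, and let $\M$ be
an $F$-module that is not torsion-free over $R$. Then $0\in\Ass_R D(\M)$.
\end{theorem}

A nonzero module with $0\notin\Ass_R\M$ is not torsion-free, so
\cite[Theorem 1.1]{LY} is a special case. We also recover
\cite[Corollary 1.2]{LY}, without passing to the completion and without using
the $F$-finiteness of local cohomology.

\begin{corollary}\label{cor}
Let $R$ be as in Theorem \ref{main} and let $I\neq0$ be an ideal. Whenever
$\HH^i_I(R)$ is nonzero, its Matlis dual has $0$ as an associated prime, and
hence has support $\Spec(R)$.
\end{corollary}

The idea is as follows. One may assume that every element of $\M$ is killed by
a power of a fixed $f\neq0$. Take \emph{any} nonzero $\varphi\in D(\M)$, and
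let $T$ be the operator $fF^e$ on $D(\M)$, with $e$ large. Then either
$\varphi$ or
\[
\psi=\varphi+T\varphi+T^2\varphi+\cdots
\]
has zero annihilator, as one reads off from the equation $\psi=\varphi+T\psi$.
This equation takes the place of the infinite sequence of corrections in
\cite{LY} and of the category argument in \cite{Mah}. Roots, inverse limits and
the commutation of $F$ with $D$ are not needed.

Several ingredients come from earlier work. The comparison of the $\m$-adic
order of a product with that of a Frobenius power is taken from \cite{LY}, and
the passage to a submodule is also used in \cite{Zha,Mah}. A geometric series
is the classical way to solve an equation of Artin--Schreier type. For ideals
generated by variables, non-torsion elements given by explicit series already
appear in the work of Hellus \cite{Hel2}.

\section{Preliminaries}

From now on $(R,\m)$ is a regular local ring of characteristic $p>0$. For
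$0\neq r\in R$, let $\ord(r)$ be the largest $n$ with $r\in\m^n$; it exists by
Krull's intersection theorem. Since $\operatorname{gr}_{\m}(R)$ is a polynomial
ring over a field \cite[Theorem 14.4]{Mat}, $R$ is a domain and
$\ord(rs)=\ord(r)+\ord(s)$.

For $q=p^e$, the Frobenius functor $F^e$ is extension of scalars along the map
$R\to R$, $r\mapsto r^q$. Thus $F^e(M)$ is generated by the elements
$1\otimes x$ with $x\in M$, and $1\otimes rx=r^q(1\otimes x)$. This functor is
exact by Kunz's theorem \cite[Theorem 2.1]{Kunz}. It sends $R/J$ to
$R/J^{[q]}$, where $J^{[q]}=(r^q: r\in J)$.

An \emph{$F$-module} \cite{Lyu} is an $R$-module $\M$ together with an
isomorphism $\M\cong F(\M)$, where $F=F^1$. The ring $R$ is an example. Local
cohomology modules of an $F$-module are again $F$-modules
\cite[Example 1.2]{Lyu}, because flat base change gives
\[
F(\HH^i_I(\M))\cong \HH^i_{I^{[p]}}(F(\M))\cong\HH^i_I(\M).
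\]
In particular $E$ is an $F$-module: as $R$ is Gorenstein,
$E\cong\HH^{\dim R}_{\m}(R)$.

Given an $F$-module $\M$, we identify $F^e(\M)$ with $\M$ by iterating its
isomorphism, and we write $x^q\in\M$ for $1\otimes x$. The map $x\mapsto x^q$
is additive, and its image generates $\M$. Applying the exact functor $F^e$ to
the injection $R/\ann(x)\to\M$, $1\mapsto x$, shows that
\begin{equation}\label{ann}
\ann(x^q)=\ann(x)^{[q]}.
\end{equation}
With these identifications made for both $\M$ and $E$, the functor $F^e$ takes
each $R$-linear map $\varphi\colon\M\to E$ to an $R$-linear map
$F^e(\varphi)=\mathrm{id}\otimes\varphi\colon\M\to E$. By definition,
\begin{equation}\label{maps}
F^e(\varphi)(x^q)=\varphi(x)^q
\qquad\text{and}\qquad
F^e(r\varphi)=r^qF^e(\varphi)
\end{equation}
for all $x\in\M$ and $r\in R$.

\section{Proofs}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{main}}}]
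Choose $0\neq f\in R$ with $\HH^0_{(f)}(\M)\neq0$. Every map from this
$F$-module to $E$ extends to $\M$, and extending a map cannot enlarge its
annihilator. We may therefore assume that $\M=\HH^0_{(f)}(\M)$, that is, that
each element of $\M$ is killed by a power of $f$.

Since $\M\neq0$, there is a nonzero $\varphi\in D(\M)$. If $\ann(\varphi)=0$,
we are done. Otherwise fix $0\neq a\in\ann(\varphi)$ and $q=p^e$ with
$q-1>\ord(af)$, and set
\[
\varphi_0=\varphi,\qquad \varphi_{j+1}=fF^e(\varphi_j),\qquad
\psi=\sum_{j\geq0}\varphi_j .
\]
By \eqref{maps}, $\varphi_j\in f^jD(\M)$. Hence the sum is finite at each
element of $\M$, and it defines an element $\psi\in D(\M)$. Also by
\eqref{maps}, $\varphi_{j+1}(x^q)=f\varphi_j(x)^q$. Summing over $j$ gives
\begin{equation}\label{key}
\psi(x^q)=\varphi(x^q)+f\,\psi(x)^q\qquad\text{for all }x\in\M.
\end{equation}
In particular $\psi\neq0$, because $\varphi\neq0$ and the elements $x^q$
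generate $\M$.

We claim that $\ann(\psi)=0$. Suppose that $b\psi=0$ with $b\neq0$. Choose
$x\in\M$ and $n$ such that $\ann(\psi(x))\subseteq\m^n$, with $n$ as large as
possible. This can be done because every such $n$ is at most $\ord(b)$, and we
have $n\geq1$ because $\psi\neq0$. By the maximality of $n$, some
$r\notin\m^{n+1}$ kills $\psi(x^q)$. Multiplying \eqref{key} by $ra$ gives
$raf\,\psi(x)^q=0$, so \eqref{ann}, applied in $E$, yields
\[
raf\in\ann(\psi(x))^{[q]}\subseteq\m^{nq}.
\]
But $\ord(raf)\leq n+\ord(af)<n+(q-1)\leq nq$, a contradiction. Thus
$\ann(\psi)=0$, and $0\in\Ass_R D(\M)$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{cor}}}]
Each element of the nonzero $F$-module $\HH^i_I(R)$ is killed by a power of
$I\neq0$, so Theorem \ref{main} applies. Hence $D(\HH^i_I(R))$ contains a copy
of $R$, and none of its localizations at prime ideals is zero.
\end{proof}

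\end{document}
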